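\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}

\title{A short proof of the classification of nonorientable regular
embeddings of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular embedding of a graph in a closed surface is regular if its
automorphisms permute its flags transitively. Jones and Kwon proved that the
Hamming graph $H(d,n)$ has one nonorientable regular embedding if $n=d=2$ or
$n\in\{3,4\}$, two if $n=6$ and $d\le 2$, and none otherwise. Their proof
depends on earlier classifications for complete graphs and for cubes. We give
a short elementary proof which assumes neither classification and covers both
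families.
\end{abstract}

\section{Introduction}

A \emph{map} $\M$ is a cellular embedding of a connected graph $K$, here
always simple, in a closed surface. Its \emph{flags} are the triangles of its
barycentric subdivision, and $\M$ is a \emph{regular embedding} of $K$ if
$G=\Aut\M$ is transitive on them. Suppose that $\M$ is regular, of valency
$k\ge3$. Then $G\le\Aut K$, and the stabiliser of a vertex $u$ is a dihedral
group of order $2k$, acting on the neighbours of $u$ as on the corners of a
$k$-gon. Its rotations preserve the local orientations at $u$, and its
reflections reverse them.

We use the usual algebraic description of such maps, with permutations acting
on the right. Fix adjacent vertices $O$ and $v$. A triple $(R,\tau,L)$ of
automorphisms of $K$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $R$ and $\tau$ fix $O$, $R$ permutes the neighbours of $O$ in a
single cycle $(v_0\ v_1\ \dots\ v_{k-1})$ with $v_0=v$, and
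$v_j^{\,\tau}=v_{-j}$ for all $j\in\Z_k$;
\item[(A2)] $L$ is an involution which transposes $O$ and $v$ and commutes
with $\tau$;
\item[(A3)] the stabiliser of $O$ in $G=\langle R,\tau,L\rangle$ is
$D=\langle R,\tau\rangle$, of order $2k$.
\end{enumerate}
Isomorphism classes of regular embeddings of $K$ correspond bijectively to
admissible triples up to conjugacy in $\Aut K$. The embedding given by
$(R,\tau,L)$ has automorphism group $G$, and it is nonorientable if and only
if $\tau\in\langle R,L\rangle$. (See \cite{GNSS}, or \cite[\S1]{JK}, where the
generators are $\lambda=L\tau$, $\rho=R\tau$ and $\tau$.) Only $1$ and $\tau$
fix both $O$ and $v$ in $G$, so
\begin{equation}\label{two}
\text{if $L_0\in G$ transposes $O$ and $v$, then $L=L_0$ or $L=L_0\tau$.}
\end{equation}

A cycle of $K$ is \emph{orientation-reversing} if a local orientation carried
round it comes back reversed. Assigning $1$ to such cycles and $0$ to the
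others defines a linear form on the cycle space of $K$ over $\F_2$, which is
nonzero exactly when $\M$ is nonorientable. Replacing $L$ with $L\tau$ yields
the \emph{Petrie dual} of $\M$, in which the band along every edge receives a
half-twist. Thus if $\M$ is orientable and $K$ contains a triangle, the Petrie
dual is nonorientable.

The nonorientable regular embeddings of complete graphs were determined by
James~\cite{Ja} and Wilson~\cite{Wi}, and the orientable ones by James and
Jones~\cite{JJ}. Kwon and Nedela~\cite{KN} showed that cubes of dimension at
least $3$ have no nonorientable regular embeddings. Both families consist of
Hamming graphs $H(d,n)$, the cartesian powers of the complete graphs $K_n$.
Jones~\cite{J} classified the orientably regular embeddings of $H(d,n)$ for
$n\ge3$, and Jones and Kwon~\cite{JK} settled the nonorientable case:

\begin{theorem}[Jones and Kwon]\label{main}
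Let $d\ge1$ and $n\ge2$. Up to isomorphism, the number of nonorientable
regular embeddings of $H(d,n)$ is
\begin{enumerate}
\item[\rm(1)] one if $n=2$ and $d=2$,
\item[\rm(2)] one if $n=3$ or $4$,
\item[\rm(3)] two if $n=6$ and $d=1$ or $2$,
\end{enumerate}
and zero in all other cases.
\end{theorem}

The proof in \cite{JK} quotes \cite{KN} for $n=2$, and quotes
\cite{Ja,JJ,Wi} both for $d=1$ and for the reduction to $n=3,4,6$. It then
analyses relations among permutations in six cases, according to the value of
$n$ and to whether $d=2$ or $d\ge3$. Existence is obtained from \cite{J} and
from a matrix calculation in $PGL_2(9)$.

Here the quoted classifications and the six cases are replaced by three short
arguments. For $n=2$ we count the orientation-reversing faces of a $3$-cube
modulo $2$. For $n=3,4$ a single commutator shows that $G$ contains all
translations. For $n\ge5$ a count of fixed points shows that the stabiliser of
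a maximal clique is $L_2(5)$, whose simplicity forces $d\le2$. Apart from the
generalities above and the automorphism group of $H(d,n)$, we use only
textbook group theory: Sylow's theorems, the simplicity of $L_2(5)\cong A_5$
and $A_6$, and the facts that $\Aut A_5=S_5$ and $|\Aut A_6:S_6|=2$.

Several ingredients come from earlier work. Normalising $R$ and $\tau$, and
passing to the stabiliser of a clique, are steps taken from \cite{JK}. The
maps for $n=3,4$ are constructed as in \cite{J,JK}; in \cite{J} the
translation subgroup is found by means of Frobenius groups. Our construction
for $H(2,6)$ recasts that of \cite{JK}, which uses the two classes of
subgroups $A_5$ in $A_6$. Lemma~\ref{dihedral} is a group-theoretic form of
the theorem of James and Wilson. Its starting point, that reflections make
every triangle fully symmetric, also underlies Tucker's elementary
proof~\cite{T} that the graph of a regular map has clique number $2$, $3$, $4$
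or $6$. Lemma~\ref{cube} is the theorem of Kwon and Nedela, and the pairing of
directions in its proof has a counterpart for orientable embeddings in
\cite{CCDKNW}. We prove these two lemmas in full, without claiming priority
for their individual steps.

Section~2 constructs the embeddings counted in Theorem~\ref{main}, and
Section~3 shows that there are no others.

\section{Construction of the nonorientable embeddings}

The vertex set of $H(d,n)$ is $\Omega^d$, where $|\Omega|=n$, and two vertices
are adjacent when they differ in exactly one coordinate, the \emph{direction}
of the edge. The valency is $k=d(n-1)$. A \emph{line} is a clique obtained by
letting one coordinate vary. The group $\Aut H(d,n)=S_n\wr S_d$ permutes the
$d$ directions, with kernel $S_n^d$. The lines through $O$ partition the
neighbours of $O$ into $d$ classes, and the stabiliser $S_{n-1}\wr S_d$ of $O$
acts faithfully on these neighbours, as the group of all permutations
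preserving the partition.

We first dispose of the three graphs with $k\le2$.

\begin{lemma}\label{small}
The graph $H(1,2)$ has no nonorientable regular embedding, while $H(2,2)$ and
$H(1,3)$ have exactly one each.
\end{lemma}

\begin{proof}
A single edge embeds cellularly only in the sphere. The other two graphs are
cycles, of length $l=4$ and $3$. A nonorientable cellular embedding of an
$l$-cycle consists of a M\"obius band along the cycle and a disc, so it is
unique. It is regular, being the antipodal quotient of an equatorial
$2l$-cycle on the sphere.
\end{proof}

From now on $k\ge3$.

Let $n=3$ or $4$. Take $\Omega=\F_n$, let $\omega$ generate $\F_n^*$, and let
$e_0,\dots,e_{d-1}$ be the standard basis of $\F_n^d$. Put $O=0$ and $v=e_0$,
and label the neighbours of $O$ by
\[
v_{i+dj}=\omega^je_i\qquad(0\le i<d,\ \ 0\le j<n-1).
\]
The permutations $v_j\mapsto v_{j+1}$ and $v_j\mapsto v_{-j}$ preserve the
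partition by lines, so they extend to automorphisms $R$ and $\tau$ satisfying
(A1) and generating a group $D$ of order $2k$. Let $T$ be the group of
translations of $\F_n^d$, and define $L_0\colon x\mapsto v-x$.

\begin{lemma}\label{exist34}
For $n=3$ or $4$, the triples $(R,\tau,L_0)$ and $(R,\tau,L_0\tau)$ are
admissible, and $L_0\in T\langle R\rangle$. The first embedding is orientable
and the second is not.
\end{lemma}

\begin{proof}
Every permutation of $\F_3$ or $\F_4$ fixing $0$ is additive, so every
automorphism fixing $O$ is additive. Hence $\tau$ commutes with $L_0$, giving
(A2), and $D$ normalises $T$. Since $R^d$ is multiplication by $\omega$, the
map $x\mapsto-x$ lies in $\langle R\rangle$, so $L_0\in T\langle R\rangle$.
Both triples therefore lie in the group $TD$, in which $O$ has stabiliser $D$;
this gives (A3). The first embedding is orientable because
$\tau\notin T\langle R\rangle$. The second is its Petrie dual, and the graph
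contains a triangle.
\end{proof}

Now let $n=6$ and $\Omega=\Z_5\cup\{\infty\}$. The transformations
$x\mapsto x+1$, $x\mapsto-x$ and $x\mapsto-1/x$ are the permutations
\[
\gamma=(0\ 1\ 2\ 3\ 4),\qquad t=(1\ 4)(2\ 3),\qquad s=(\infty\ 0)(1\ 4).
\]
They generate $P=L_2(5)\le A_6$, in which $\infty$ has stabiliser
$B=\langle\gamma,t\rangle$. A permutation centralising $B$ fixes $\infty$, the
only fixed point of $\gamma$, and then fixes each $c\in\Z_5$, the only other
fixed point of $x\mapsto 2c-x$. Thus
\begin{equation}\label{cent}
\text{the centraliser of $B$ in $S_6$ is trivial.}
\end{equation}

The simple group $A_6$ acts faithfully on the six cosets of $P$. Its subgroup
$B$ fixes the coset $P$, and up to equivalence $B$ has only one faithful
action on five points. We may therefore label the cosets by $\Omega$, with $P$
labelled $\infty$, so that this action becomes an automorphism $\alpha$ of
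$A_6$ fixing $B$ elementwise. By construction, $g^\alpha$ fixes $\infty$ if
and only if $g\in P$. Since $|\Aut A_6:S_6|=2$, the automorphism $\alpha^2$ is
conjugation by an element of $S_6$, so $\alpha^2=1$ by \eqref{cent}.

Let $\sigma$ transpose the two coordinates of $\Omega^2$. For $d=1,2$ and
$g\in A_6$, make the following definitions:
\[
\begin{array}{c|cccc}
 & O & v & \hat g & R\\ \hline
d=1 & \infty & 0 & g & \gamma\\
d=2 & (\infty,\infty) & (0,\infty) & (g,g^\alpha) & (\gamma^3,\gamma^3)\sigma
\end{array}
\]
In both cases put $\tau=\hat t$, and note that $R^d=\hat\gamma$.

\begin{lemma}\label{exist6}
For $d=1$ or $2$, the triples $(R,\tau,\hat s)$ and $(R,\tau,\hat s\tau)$ are
admissible, and give nonisomorphic nonorientable regular embeddings of
$H(d,6)$.
\end{lemma}

\begin{proof}
Condition (A2) holds because $s$ and $t$ are commuting involutions in $P$ and
$s$ transposes $\infty$ and $0$. For $d=1$, conditions (A1) and (A3) are
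clear. For $d=2$, the vertex $v_j$ is $(3j,\infty)$ or $(\infty,3j)$ as $j$ is
even or odd, which gives (A1). Since $\alpha^2=1$, the involution $\sigma$
normalises $N=\{\hat g\mid g\in A_6\}$, and both triples lie in
$N\langle\sigma\rangle$. Now $\hat g$ fixes $O$ exactly when $g$ fixes
$\infty$ and lies in $P$, that is, when $g\in B$. So the stabiliser of $O$ in
$N\langle\sigma\rangle$ has order $20$, which gives (A3).

The subgroups $\langle\gamma,s\rangle$ and $\langle\gamma,st\rangle$ are
normalised by $t$, so they are normal in the simple group $P$ and hence equal
to it. Thus $\tau\in\langle R^d,L\rangle$ for $L=\hat s$ and for
$L=\hat s\tau$, and both embeddings are nonorientable. They are distinguished
by the order of $LR^d$, since $s\gamma=(\infty\ 1\ 0)(2\ 3\ 4)$ and
$st\gamma=(\infty\ 1\ 2\ 4\ 0)$.
\end{proof}

The types and genera of all these maps are listed in \cite[\S2]{JK}.

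\section{Classification of the nonorientable embeddings}

We continue to assume that $k\ge3$, and begin with $n=2$.

\begin{lemma}\label{cube}
For $d\ge3$, every regular embedding of $H(d,2)$ is orientable.
\end{lemma}

\begin{proof}
The squares ($4$-cycles) span the cycle space of the cube: a closed walk uses
each direction an even number of times, and interchanging consecutive steps in
different directions changes it by a square. So a nonorientable regular
embedding has an orientation-reversing square.

Let $uxwy$ be any such square, and let $g\in G$ be the reflection at $u$ which
transposes $x$ and $y$. It fixes their other common neighbour $w$, and
transposes the paths $uxw$ and $uyw$. Suppose that $uxw$ carries a local
orientation $o$ at $u$ to $o'$ at $w$. Applying $g$, we see that $uyw$ carries
$-o$ to the image of $o'$ under $g$. But $uyw$ carries $-o$ to $o'$, as the
square is orientation-reversing. Hence the involution $g$ preserves $o'$, and
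\begin{equation}\label{half}
\text{$g$ is a reflection at $u$, but is the half-turn at $w$.}
\end{equation}
In particular, the edges $wx$ and $wy$ are opposite in the cyclic order around
$w$. This applies to every corner of every orientation-reversing square, so no
two such squares share an edge.

The six faces of a $3$-dimensional subcube sum to zero in the cycle space, so
an even number of them are orientation-reversing. If one face is, then the
four adjacent faces are not, and therefore the parallel face is. It follows
that if one square with directions $i$ and $j$ is orientation-reversing, then
all squares with these directions are, and so the half-turn at every vertex
transposes $i$ and $j$. By edge-transitivity each direction belongs to such a
pair. Hence the half-turns at all vertices induce the same permutation of the
directions.

By \eqref{half}, the reflection $g$ therefore permutes the edges at $u$ in the
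same way as the half-turn at $u$. This is impossible for $d\ge3$.
\end{proof}

For $n\ge3$, the following observation allows us to choose $R$ and $\tau$ as
we please.

\begin{lemma}\label{normal}
Let $n\ge3$. All pairs $(R,\tau)$ satisfying {\rm(A1)} in $H(d,n)$ are
conjugate under automorphisms fixing $O$ and $v$. For such a pair, $R^d$ lies
in $S_n^d$ and all its components are $(n-1)$-cycles, while $\tau\in S_n^d$
only if $d\le2$.
\end{lemma}

\begin{proof}
The lines through $O$ divide the vertices $v_j$ into $d$ blocks for the
regular cyclic group $\langle R\rangle$, so these blocks are the residue
classes of $j$ modulo $d$. Thus $R^d$ permutes each block cyclically, and
$\tau$ acts on the set of blocks as $-1$ acts on $\Z_d$. Given a second pair,
with labelling $v_j'$, the permutation $v_j\mapsto v_j'$ preserves the
partition into blocks. It extends to an automorphism fixing $O$, which
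conjugates the first pair to the second.
\end{proof}

\begin{lemma}\label{unique34}
For $n=3$ or $4$, every regular embedding of $H(d,n)$ is isomorphic to one of
the two in Lemma~\ref{exist34}.
\end{lemma}

\begin{proof}
Let $(R,\tau,L)$ be admissible, with $R$ and $\tau$ as in Lemma~\ref{exist34}.
The elements $a=R^d$ and $b=LaL$ of $S_n^d$ fix $O$ and $v$ respectively, and
all their components are $(n-1)$-cycles. On $\F_3$ or $\F_4$, an $(n-1)$-cycle
with fixed point $p$ is a dilatation $x\mapsto p+c(x-p)$ with $c\ne0,1$. The
commutator of two such dilatations is a translation, which is trivial exactly
when their fixed points coincide. Since $O$ and $v$ differ in just one
coordinate, $[a,b]$ is the translation by a neighbour of $O$. Its conjugates
under $\langle R\rangle$ are the translations by all the neighbours of $O$,
and these generate $T$. Hence $L_0\in T\langle R\rangle\le G$, and \eqref{two}
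gives $L=L_0$ or $L_0\tau$.
\end{proof}

For $n\ge5$ we need to identify the group induced on a line.

\begin{lemma}\label{dihedral}
Let $m\ge4$, and let $X$ be a transitive permutation group on
$\Z_m\cup\{\infty\}$ in which the stabiliser of $\infty$ is
$\{x\mapsto\pm x+c\mid c\in\Z_m\}$. Then $m=5$ and $X=P$.
\end{lemma}

\begin{proof}
Each point stabiliser acts on the other $m$ points as the symmetry group of an
$m$-gon. Consequently
\begin{enumerate}
\item[(i)] any two points are transposed by an element fixing any given third
point;
\item[(ii)] a nonidentity element fixes at most three points, and at most two
if $m$ is odd.
\end{enumerate}
The subgroup fixing $\infty$ and $0$ has order $2$, so exactly two elements
$s_1,s_2$ transpose these points. By (i), each of the other $m-1$ points is
fixed by $s_1$ or $s_2$. By (ii), $m-1\le6$, and $m-1\le4$ if $m$ is odd. Thus
$m=4$, $5$ or $6$.

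If $m=4$ or $6$, then $X$ has prime degree $p=5$ or $7$ and order
$2p(p-1)=40$ or $84$. By Sylow's theorems it has a normal subgroup of order
$p$. This is impossible, since the normaliser of such a subgroup in $S_p$ has
order $p(p-1)$.

Hence $m=5$, and the fixed sets of $s_1$ and $s_2$ split $\{1,2,3,4\}$ into
two pairs. Both elements normalise the subgroup $\langle t\rangle$ fixing
$\infty$ and $0$, so each pair is invariant under $t=(1\ 4)(2\ 3)$. One of
$s_1,s_2$ is therefore $(\infty\ 0)(1\ 4)=s$. So $X\ge P$, and both groups
have order $60$.
\end{proof}

\begin{lemma}\label{unique6}
If $n\ge5$ and $\M$ is a regular embedding of $H(d,n)$, then $n=6$, $d\le2$,
and $\M$ is isomorphic to one of the embeddings in Lemma~\ref{exist6}.
\end{lemma}

\begin{proof}
Let $(R,\tau,L)$ be an admissible triple for $\M$, and let $X$ be the
stabiliser in $G$ of the line through $O$ and $v$. Label this line by writing
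$\infty$ for $O$ and $j\in\Z_{n-1}$ for $v_{dj}$. The stabiliser
$X_O=\langle R^d,\tau\rangle$ acts faithfully on the line, as the group of
maps $x\mapsto\pm x+c$, and $L\in X$ moves $O$. So $X$ acts faithfully and
transitively on the line. By Lemma~\ref{dihedral}, $n=6$ and $X$ acts as the
simple group $P$. The normal subgroup $X\cap S_6^d$ of $X$ contains $R^d\ne1$,
so $X\le S_6^d$. In particular $\tau\in S_6^d$, and $d\le2$ by
Lemma~\ref{normal}.

We may now take $R$ and $\tau$ as in Lemma~\ref{exist6}, so that the line is
labelled by the first coordinate. By \eqref{two} it suffices to show that
$\hat s\in X$. For $d=1$ this is clear, as $X=P$. For $d=2$ we have
\[
X=\{(g,g^\varphi)\mid g\in P\},
\]
where $\varphi$ is a homomorphism from $P$ to the stabiliser $S_5$ of
$\infty$. Since $R^2=(\gamma,\gamma)$ and $\tau=(t,t)$, it fixes $B$
elementwise. Thus $\varphi$ and the restriction of $\alpha$ are two
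isomorphisms $P\to A_5$, both the identity on $B$. As $\Aut A_5=S_5$, they
differ by conjugation by a permutation centralising $B$, so they are equal by
\eqref{cent}. Hence $\hat s=(s,s^\alpha)\in X$.
\end{proof}

Theorem~\ref{main} now follows. Lemma~\ref{small} covers $k\le2$. For $k\ge3$,
Lemma~\ref{cube} covers $n=2$, Lemmas~\ref{exist34} and~\ref{unique34} cover
$n=3$ and $4$, and Lemmas~\ref{exist6} and~\ref{unique6} cover $n\ge5$.

\end{document}
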